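\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\check{H}}

\begin{document}
\title{Continuum many weak unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct continuum many Banach spaces with separable dual whose unit balls, in the weak topology, are pairwise non-homeomorphic for all choices of equivalent norms. More precisely, the power set of $\mathbb{N}$ embeds in the ordered set formed by the classes $\W(X)$ of bounded weakly closed sets. This answers the questions of Banakh, Cauty and Zarichnyi whether that ordered set is infinite, and whether it is linearly ordered.

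The spaces are told apart by cohomological dimension modulo primes. The same construction gives a space with the convex point of continuity property whose weak unit ball is homeomorphic to that of a renorming of $c_0$. We also prove that if $\W(X)$ contains all absolute $F_{\sigma\delta}$ spaces of dimension one, then it contains those of every finite dimension.
\end{abstract}

\maketitle

\section{Introduction}
We attach Banach spaces with separable dual to Polish spaces, in such a way that the weak topology of the unit ball detects the cohomological dimension of the Polish space. The purpose is the topological classification of weak unit balls. In the norm topology, all separable infinite dimensional Banach spaces are homeomorphic, by the theorem of Kadec. The weak topology of the ball retains some of the geometry, such as reflexivity and the point of continuity property \cite{EW84,GM85}, and the problem is to find out how much it retains.

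All Banach spaces below are real, and $B_X$ denotes the closed unit ball of $X$.

\begin{defn}
Let $X$ be a Banach space with separable dual. The \textbf{weak unit ball} of $X$ is $B_X$ with the weak topology. We denote by $\W(X)$ the class of topological spaces which are homeomorphic to closed subsets of the weak unit ball.
\end{defn}

The weak unit ball is separable and metrisable, and $\W(X)$ does not change under renorming. Every separable Banach space has an equivalent \textbf{Kadec norm}, that is, a norm whose unit sphere inherits the same topology from the weak and the norm topologies. Banakh \cite[Theorem 1.14]{Ba00} proved that two spaces with separable duals and Kadec norms have homeomorphic weak unit balls if and only if they have the same class $\W$. The classification of such balls thus amounts to describing the set
\[\mathfrak{W}=\{\W(X) \mid X \text{ is infinite dimensional and } X^* \text{ is separable}\},\]
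which is ordered by inclusion.

To state what is known about $\mathfrak{W}$, recall that $X$ has the \textbf{point of continuity property} (PCP) if on every non-empty closed bounded subset of $X$ the identity map from the weak to the norm topology has a point of continuity. Requiring this only for convex sets defines the \textbf{convex point of continuity property} (CPCP). The CPCP implies that $X$ is \textbf{strongly regular}: every non-empty bounded convex set has convex combinations of slices of arbitrarily small diameter. Let $\M_0$, $\M_1$ and $\M_2$ be the classes of separable metrisable spaces which are, respectively, compact, Polish, and absolute $F_{\sigma\delta}$. One always has $\W(X)\subseteq \M_2$. Four elements of $\mathfrak{W}$ are identified in \cite{Ba00}:
\begin{itemize}
\item[(i)] $\M_0$, for the reflexive spaces;
\item[(ii)] $\M_1$, for the non-reflexive spaces with the PCP;
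\item[(iii)] $\M_2$, for the spaces which are not strongly regular, such as $c_0$;
\item[(iv)] a class strictly between $\M_1$ and $\M_2$, for the tree space $B_\infty$ of Ghoussoub and Maurey \cite{GM85}.
\end{itemize}
To our knowledge, no fifth element has been found. Banakh, Cauty and Zarichnyi \cite{BCZ07} ask about the structure of $\mathfrak{W}$, in particular whether it is infinite and whether it is linearly ordered. Our main result answers both questions.

\begin{thm}\label{T:main}
For every set $S$ of prime numbers there is a Banach space $X_S$ with separable dual and the CPCP, such that
\[\W(X_S)\subseteq \W(X_{S'}) \quad \text{ if and only if } \quad S\subseteq S'.\]
Moreover, each $\W(X_S)$ contains all finite dimensional spaces in $\M_2$.
\end{thm}

There are only continuum many separable Banach spaces up to isometry, so $\mathfrak{W}$ has exactly the cardinality of the continuum. It contains a chain ordered like the real line, and an antichain of the cardinality of the continuum. By \cite[Theorem 1]{Ba19}, the spaces $X_S$ with their weak topologies are not even sequentially homeomorphic to each other.

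The list (i)--(iv) suggests that the largest class might also be characterised by the failure of one of the above geometric properties. This is not the case.

\begin{thm}\label{T:universal}
There is a Banach space $X$ with separable dual and the CPCP such that $\W(X)=\M_2$.
\end{thm}

With Kadec norms, this space and $c_0$ have homeomorphic weak unit balls. Hence, unlike reflexivity and the PCP, neither the CPCP nor strong regularity is a topological invariant of the weak unit ball.

A more obvious way to look for infinitely many classes is to seek, for each $n$, a space $X$ such that $\W(X)$ contains all $n$-dimensional spaces in $\M_2$, but not all $(n+1)$-dimensional ones. We show that this is impossible for $n\geq 1$.

\begin{thm}\label{T:finite}
Let $X$ be a Banach space with separable dual. If $\W(X)$ contains a non-empty locally path connected space which is meagre in itself, then $\W(X)$ contains all finite dimensional spaces in $\M_2$.
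\end{thm}

For instance, the hypothesis holds when $\W(X)$ contains the one dimensional $\sigma$-compact space
\begin{equation}\label{E:grid}
Y_0=\{(s,t)\in[0,1]^2 \mid s \text{ or } t \text{ is rational}\}.
\end{equation}

The proofs of Theorems \ref{T:main} and \ref{T:universal} start from a $G_\delta$ set $N$ in a compact metric space $K$. Over each point of $K$ we place a sequence of unit vectors. Its length is a semi-continuous function on $K$, which is infinite exactly on $N$. Interpolation \cite{DFJP74} turns these sequences into a Banach space $X$ with $K\setminus N\in\W(X)$. The main point is that every element of $X^{**}\setminus X$ has an atom at some point of $N$, and that the atom depends continuously on the element, on each of countably many pieces. A closed embedding between two such balls therefore induces piecewise continuous maps between the sets $N$. For suitable totally disconnected sets $N$ these maps yield embeddings, and we rule those out using Dranishnikov's decomposition theorem \cite{Dr96}. The proof of Theorem~\ref{T:finite} is independent of this construction.

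The idea of controlling $X^{**}/X$ through the branches of a tree goes back to James \cite{Ja74} and Lindenstrauss--Stegall \cite{LS75}. It underlies the space $B_\infty$, whose CPCP was proved in \cite{GMS87}, and the related examples in \cite{GMS90}. The branches of a tree form a zero dimensional space, and our construction replaces them by an arbitrary Polish space. The closest precedent for Theorem~\ref{T:finite} is the result of Banakh and Cauty \cite{BC05} that finite powers of a meagre locally path connected space contain closed copies of all finite dimensional $\sigma$-compact spaces. We borrow from it the idea of using several copies of the space at once. As $X$ need not contain its own square, we have to add the copies inside $X$ and prevent cancellation.

Weak unit balls were studied in \cite{Ba00,BDP00} in connection with Dobrowolski's question whether the range of an operator is determined up to homeomorphism by its Borel class. The answer given there is negative. At the end of the paper we deduce from Theorem~\ref{T:main} that a single Borel class contains continuum many topological types of operator ranges in $\ell_2$.

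\section{Banach spaces over Polish pairs}\label{S:spaces}
In this section we construct the spaces, describe their biduals, and prove Theorem~\ref{T:universal}. From now on, subsets of a Banach space carry the weak topology, and subsets of a bidual carry the weak$^*$ topology, unless the norm is mentioned. When $X^*$ is separable, $B_{X^{**}}$ is compact and metrisable.

By a \textbf{Polish pair} $(K,N)$ we mean a non-empty compact metric space $(K,d)$ together with a $G_\delta$ subset $N$ of $K$.

\begin{lem}\label{L:vectors}
For every Polish pair $(K,N)$ there are maps $\xi_k:K\to B_{\ell_2}$, for $k\geq 0$, and a function $l:K\to\{0,1,\dots,\infty\}$ with $N=l^{-1}(\infty)$, such that
\begin{itemize}
\item[(i)] each $\xi_k$ is weakly continuous, and $\xi_0$ is injective;
\item[(ii)] $\|\xi_k(u)\|=1$ if $1\leq k\leq l(u)$, and $\xi_k(u)=0$ if $k>l(u)$;
\item[(iii)] if $k\geq 1$ and $d(u,v)\geq 1/k$, then $\xi_k(u)$ is orthogonal to $\xi_k(v)$.
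\end{itemize}
\end{lem}

\begin{proof}
Let $K=U_0\supseteq U_1\supseteq\cdots$ be open sets with intersection $N$, and put $l(u)=\sup\{k \mid u\in U_k\}$. Let $\xi_0$ be any norm continuous injection of $K$ into $B_{\ell_2}$. For $k\geq 1$, choose a partition of unity $(\lambda_{k,j})_{j\geq 1}$ on $U_k$ whose members have compact supports in $U_k$ of diameter less than $1/k$. Extended by zero, these functions are continuous on $K$. Define
\[\xi_k(u)=\big(\lambda_{k,j}(u)^{1/2}\big)_{j\geq 1}.\]
Then (ii) and (iii) hold. Since $\xi_k$ is bounded and has continuous coordinates, it is weakly continuous.
\end{proof}

Fix such maps. Let $E=c_0(\ell_2)$ be the space of sequences $(z_k)_{k\geq 0}$ in $\ell_2$ with $\|z_k\|\to 0$. Its dual $\ell_1(\ell_2)$ is separable, and $E^{**}=\ell_\infty(\ell_2)$. On bounded subsets of $E^{**}$, weak$^*$ convergence means weak convergence in each coordinate. On the compact space $\Omega=K\times\{0,1,\dots,\infty\}$ define $h:\Omega\to B_{E^{**}}$ by
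\[h(u,n)_k=\begin{cases}\xi_k(u) & \text{if } k\leq n,\\ 0 & \text{if } k>n.\end{cases}\]
This map is continuous. We write $\xi(u)=h(u,\infty)$. Note that $\xi(u)\in E$ if and only if $u\notin N$.

Let $V\subseteq B_E$ be the absolutely convex hull of $\{h(u,n)\mid u\in K,\ n<\infty\}$, and let $\widetilde{V}$ be its closure in $E^{**}$. Let $\|\cdot\|_n$ be the gauge of $2^nV+2^{-n}B_E$, and define
\[X=X(K,N)=\Big\{x\in E \;\Big|\; \|x\|_X^2=\sum_{n\geq 1}\|x\|_n^2<\infty\Big\}.\]
We use the lemma of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite[Lemma 1]{DFJP74}, which is valid for any bounded absolutely convex set $V$. It states that $X$ is a Banach space, $V\subseteq B_X$, the inclusion $J:X\to E$ is bounded, $J^{**}$ is injective, and $(J^{**})^{-1}(E)=X$.

Since $J^{**}$ is injective, $J^*$ has norm dense range, so $X^*$ is separable. We identify $X^{**}$ with a linear subspace of $E^{**}$ by means of $J^{**}$. By compactness, this identification respects the topology of $B_{X^{**}}$. Using Goldstine's theorem, we obtain
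\begin{equation}\label{E:sandwich}
X=X^{**}\cap E, \qquad \widetilde{V}\subseteq B_{X^{**}}\subseteq 2^n\widetilde{V}+2^{-n}B_{E^{**}} \quad \text{for all } n\geq 1.
\end{equation}
In particular, $\xi$ is an embedding of $K$ in $B_{X^{**}}$ with $\xi^{-1}(X)=K\setminus N$.

Fix a countable family $\mathcal{F}$ of closed subsets of $K$ which contains a neighbourhood base at every point. For $F\in\mathcal{F}$, let $\Pi^F_k$ be the orthogonal projection of $\ell_2$ onto the closed linear span of $\xi_k(F)$. The next lemma provides the atoms mentioned in the introduction.

\begin{lem}\label{L:atom}
For every $x\in X^{**}\setminus X$ there are $u\in N$, $F\in\mathcal{F}$, a rational number $a\neq 0$, and $m\geq 1$, such that
\[\|\Pi^F_k x_k-a\,\xi_k(u)\|\leq |a|/4 \quad \text{for all } k\geq m.\]
\end{lem}

\begin{proof}
For $z\in E^{**}$ let $\|z\|_e=\limsup_k\|z_k\|$. This seminorm is dominated by the norm of $E^{**}$, and its kernel is $E$. For a finitely supported function $b:N\to\R$, put $\xi[b]=\sum_u b(u)\xi(u)$. By parts (ii) and (iii) of Lemma~\ref{L:vectors},
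\begin{equation}\label{E:orthonormal}
\|\xi[b]\|_e=\|b\|_{\ell_2(N)}.
\end{equation}

\medskip
{\em Step 1. Every element of $X^{**}$ is a limit, for $\|\cdot\|_e$, of vectors of the form $\xi[b]$.}
\smallskip

By \eqref{E:sandwich}, it suffices to treat $z\in\widetilde{V}$. For a finite signed Borel measure $\mu$ on $\Omega$, let $I(\mu)=\int h\,d\mu\in E^{**}$, the integral being taken in the weak$^*$ sense. The linear map $I$ has norm at most one and is weak$^*$ continuous. The image of the unit ball under $I$ is therefore compact and absolutely convex, and it contains $h(\Omega)$. Hence $z=I(\mu)$ for some $\mu$.

Write $\mu=\mu'+\nu_c+\nu_d$, where $\mu'$ is the restriction of $\mu$ to $\{n<\infty\}$, and $\nu_c$ and $\nu_d$ are the atomless and the atomic parts of its restriction to $K\times\{\infty\}=K$. As $k\to\infty$, we have
\[\|I(\mu')_k\|\leq|\mu'|\big(\{(u,n)\mid k\leq n<\infty\}\big)\to 0.\]
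The diagonal of $K\times K$ is null for $|\nu_c|\times|\nu_c|$. So, by Lemma~\ref{L:vectors}(iii),
\[\|I(\nu_c)_k\|^2=\iint\langle\xi_k(u),\xi_k(v)\rangle\,d\nu_c(u)\,d\nu_c(v)
\leq(|\nu_c|\times|\nu_c|)\big(\{(u,v) \mid d(u,v)<1/k\}\big)\to 0.\]
Thus $z-I(\nu_d)\in E$. Finally, $I(\nu_d)=\sum_u\nu_d(\{u\})\xi(u)$, where the series converges absolutely in $E^{**}$, and the terms with $u\notin N$ lie in $E$. This proves Step 1.

\medskip
{\em Step 2. Choice of $u$, $F$, $a$ and $m$.}
\smallskip

Choose $b_j$ with $\|x-\xi[b_j]\|_e\to 0$. By \eqref{E:orthonormal}, $b_j$ converges in $\ell_2(N)$ to some $b_\infty$ of norm $\|x\|_e$. This norm is positive, because $x\notin E$. Fix $u\in N$ with $b_\infty(u)\neq 0$. For $j$ large enough, $b=b_j$ satisfies $\|x-\xi[b]\|_e<|b(u)|/4$. Choose a rational $a$ so close to $b(u)$ that
\[\|x-\xi[b]\|_e+|a-b(u)|<|a|/4.\]
Let $F\in\mathcal{F}$ contain $u$ and no other point of the support of $b$. Those other points are at a positive distance from $F$, so $\Pi^F_k(\xi[b]_k)=b(u)\xi_k(u)$ for all large $k$. It follows that $\limsup_k\|\Pi^F_kx_k-a\xi_k(u)\|<|a|/4$.
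\end{proof}

Now let $\cP=(K_i,N_i)_{i}$ be a non-empty, finite or countable, family of Polish pairs. We define $X(\cP)$ as the $\ell_2$-sum of the spaces $X_i=X(K_i,N_i)$. In the rest of this section $X=X(\cP)$. The dual of $X$ is separable, and $X^{**}$ is the $\ell_2$-sum of the spaces $X_i^{**}$. An element $x=(x^i)_i$ of $X^{**}$ lies in $X$ if and only if $x^i\in X_i$ for all $i$. We write $\xi^i$ and $\mathcal{F}_i$ for the objects attached to $(K_i,N_i)$.

A \textbf{test} is a quadruple $\tau=(i,F,a,m)$, where $F\in\mathcal{F}_i$, $a\neq 0$ is rational, and $m\geq 1$ is an integer. There are countably many tests. Given $\tau$, the linear maps
\[\Phi^\tau_k:X^{**}\to\ell_2,\qquad \Phi^\tau_k(x)=\Pi^F_k(x^i_k),\]
are continuous from the weak$^*$ to the weak topology. Define
\begin{gather*}
\Gamma_\tau=\big\{(x,u)\in B_{X^{**}}\times K_i \;\big|\; \|\Phi^\tau_k(x)-a\,\xi^i_k(u)\|\leq|a|/4 \text{ for all } k\geq m\big\},\\
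A_\tau=\{x\in B_{X^{**}} \mid (x,u)\in\Gamma_\tau \text{ for some } u\in N_i\}.
\end{gather*}

\begin{propo}\label{P:tests}
With the above notation,
\begin{itemize}
\item[(i)] each $\Gamma_\tau$ is compact;
\item[(ii)] $B_{X^{**}}\setminus X$ is the union of the sets $A_\tau$;
\item[(iii)] for $x\in A_\tau$ there is only one $u\in K_i$ with $(x,u)\in\Gamma_\tau$, and the resulting map $g_\tau:A_\tau\to N_i$ is continuous.
\end{itemize}
\end{propo}

\begin{proof}
Part (i) follows from the weak lower semi-continuity of the norm of $\ell_2$.

If $x\in A_\tau$, then $\|x^i_k\|\geq\|\Phi^\tau_k(x)\|\geq 3|a|/4$ for all $k\geq m$, so $x\notin X$. Conversely, if $x\in B_{X^{**}}\setminus X$, then $x^i\notin X_i$ for some $i$, and Lemma~\ref{L:atom} applied to $x^i$ gives a test with $x\in A_\tau$. This proves (ii).

Let $(x,u)$ and $(x,v)$ lie in $\Gamma_\tau$, with $u\in N_i$. Then $\|\xi^i_k(u)-\xi^i_k(v)\|\leq 1/2$ for all $k\geq m$. If $v\neq u$, these two vectors are orthogonal for large $k$, and the first has norm one, which is impossible. So $g_\tau$ is well defined. If $x_j\to x$ within $A_\tau$, then by (i) every limit point $v$ of $g_\tau(x_j)$ in $K_i$ satisfies $(x,v)\in\Gamma_\tau$, and so equals $g_\tau(x)$. This proves (iii).
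\end{proof}

\begin{propo}\label{P:CPCP}
The space $X(\cP)$ has the CPCP.
\end{propo}

\begin{proof}
Let $D\subseteq B_X$ be non-empty, closed and convex, and let $\widetilde{D}$ be its closure in $B_{X^{**}}$. Then $\widetilde{D}\cap X=D$. We claim that $A_\tau\cap\widetilde{D}$ is nowhere dense in $\widetilde{D}$, for every test $\tau=(i,F,a,m)$.

Otherwise, there is a non-empty convex relatively open set $O\subseteq\widetilde{D}$ such that $A_\tau\cap O$ is dense in $O$. The projection of $\Gamma_\tau$ to $B_{X^{**}}$ is compact, so it contains $O$. For $k\geq m$ each $\xi^i_k(u)$ has norm $0$ or $1$. Therefore,
\begin{equation}\label{E:gap}
\|\Phi^\tau_k(z)\|\neq|a|/2 \quad \text{for all } z\in O \text{ and } k\geq m.
\end{equation}
Take $x\in O\cap A_\tau$ and $y\in O\cap D$. For large $k$ we have $\|\Phi^\tau_k(x)\|\geq 3|a|/4$ and $\|\Phi^\tau_k(y)\|\leq|a|/4$. Some point of the segment from $x$ to $y$ then violates \eqref{E:gap}. This proves the claim.

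By Proposition~\ref{P:tests}(ii), $D$ is comeagre in the compact space $\widetilde{D}$, so $D$ is a Baire space. For each $j\geq 1$, cover $D$ by countably many closed balls of radius $1/j$. The balls are weakly closed, so the interiors in $D$ of their traces on $D$ have a dense union $O_j$. Any point of the non-empty set $\bigcap_jO_j$ is a point of continuity from the weak to the norm topology on $D$.
\end{proof}

\begin{lem}\label{L:contains}
Let $\cP=(K,N_i)_i$ be a family of Polish pairs with the same first entry. Then $K\setminus\bigcup_iN_i$ belongs to $\W(X(\cP))$.
\end{lem}

\begin{proof}
We may assume that the indices are positive integers. The map $f(u)=(2^{-i}\xi^i(u))_i$ is a continuous injection of $K$ into $B_{X^{**}}$, and $f^{-1}(X)=K\setminus\bigcup_iN_i$. This set is thus homeomorphic to $f(K)\cap X$, which is closed in $B_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:universal}]
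Let $K$ be a metrisable compactification of the weak unit ball of $c_0$. As that ball is an absolute $F_{\sigma\delta}$, its complement in $K$ is a union of $G_\delta$ sets $N_i$, $i\geq 1$. Let $X=X(\cP)$ for $\cP=(K,N_i)_{i\geq 1}$. Then $X^*$ is separable, and $X$ has the CPCP by Proposition~\ref{P:CPCP}. By Lemma~\ref{L:contains}, $\W(X)$ contains the weak unit ball of $c_0$, and hence $\W(X)\supseteq\W(c_0)=\M_2$.
\end{proof}

\section{Finite dimensional subsets}\label{S:finite}
This section contains the proof of Theorem~\ref{T:finite}. Here $X$ is any Banach space with separable dual, $B^{**}=B_{X^{**}}$, and $L\subseteq B_X$ is a non-empty weakly closed set which is locally path connected and meagre in itself. We write $\dist$ for the distance in norm. Choose a norm dense sequence $(x_j^*)_{j\geq 1}$ in $B_{X^*}$, and let
\[\rho(x,y)=\sum_{j\geq 1}2^{-j}|\langle x-y,x_j^*\rangle|.\]
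This is a translation invariant metric on $X^{**}$, which induces the weak$^*$ topology on bounded sets.

\begin{lem}\label{L:far}
There are $\delta>0$ and a non-empty open subset $L'$ of $L$ such that $L'\setminus(Z+\delta B^{**})$ is dense in $L'$, for every weakly compact set $Z\subset X$.
\end{lem}

\begin{proof}
Let $\widetilde{L}$ be the closure of $L$ in $B^{**}$. The set $\widetilde{L}\cap X=L$ is meagre in $\widetilde{L}$. By Baire's theorem, there are $\delta>0$ and a non-empty open set $O\subseteq\widetilde{L}$ such that the points $x\in O$ with $\dist(x,X)>\delta$ are dense in $O$. The compact set $Z+\delta B^{**}$ contains none of these points. Hence its complement in $O$ is open and dense. As $L$ is dense in $\widetilde{L}$, we may take $L'=L\cap O$.
\end{proof}

Fix $\delta$ and $L'$, and let $K$ be a non-empty compact metric space with $\dim K\leq n$. A \textbf{configuration} consists of finite simplicial trees $T_i$ and continuous maps
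\[\varphi_i:K\to T_i,\qquad \gamma_i:T_i\to L',\qquad 0\leq i\leq n.\]
Its \textbf{sum} is the continuous map $\sum_i\gamma_i\circ\varphi_i:K\to(n+1)B_X$. The \textbf{carrier} of a point of $T_i$ is the smallest closed simplex containing it.

\begin{lem}\label{L:step}
Let $(T_i,\varphi_i,\gamma_i)_i$ be a configuration, $H\subseteq K$ a compact set, $O\supseteq H$ an open set, $Z\subset X$ a finite set, and $\eps>0$. There is a configuration $(T_i',\varphi_i',\gamma_i')_i$, with sum $f'$, such that
\begin{itemize}
\item[(i)] a subdivision of $T_i$ is a subcomplex of $T_i'$, and $\gamma_i'$ extends $\gamma_i$;
\item[(ii)] $\rho(\gamma_i'\varphi_i'(u),\gamma_i\varphi_i(u))<\eps$ for all $u\in K$;
\item[(iii)] for $u\notin O$, $\varphi_i'(u)$ lies in the carrier of $\varphi_i(u)$ in $T_i$;
\item[(iv)] $f'(H)$ does not meet $Z+\delta B^{**}$.
\end{itemize}
\end{lem}

\begin{proof}
After subdividing, we may assume that $\gamma_i$ maps each edge of $T_i$ to a set of $\rho$-diameter less than $\eps/2$. This only makes the carriers smaller.

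\medskip
{\em Step 1. Moving one coordinate of each point to a vertex.}
\smallskip

Consider $\varphi=(\varphi_i)_i:K\to T_0\times\dots\times T_n$. Let $\sigma$ be a product of $n+1$ edges. Since $\partial\sigma$ is an $n$-sphere and $\dim K\leq n$, the restriction of $\varphi$ to $\varphi^{-1}(\partial\sigma)$ extends to a map $\varphi^{-1}(\sigma)\to\partial\sigma$. Replacing $\varphi$ by this extension for every $\sigma$, we obtain a continuous map $(\psi_i)_i$. For each $u\in K$, every $\psi_i(u)$ lies in the carrier of $\varphi_i(u)$, and at least one $\psi_i(u)$ is a vertex.

Let $c_i:T_i\to T_i$ be a continuous map which sends each edge to itself and collapses a neighbourhood of each vertex to that vertex. Put $\chi_i=c_i\circ\psi_i$. Then $\chi_i(u)$ also lies in the carrier of $\varphi_i(u)$, so $\rho(\gamma_i\chi_i(u),\gamma_i\varphi_i(u))<\eps/2$. For a vertex $v$ of $T_i$, let
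\[H_{i,v}=H\cap\psi_i^{-1}(v),\qquad O_{i,v}=O\cap\operatorname{int}\chi_i^{-1}(v).\]
The compact sets $H_{i,v}$ cover $H$, and $H_{i,v}\subseteq O_{i,v}$. For fixed $i$, the open sets $O_{i,v}$ are pairwise disjoint.

\medskip
{\em Step 2. Attaching new edges.}
\smallskip

We define $(T_i',\varphi_i',\gamma_i')$ for $i=0,\dots,n$ in turn. At the turn of $i$, let $f_j=\gamma_j'\varphi_j'$ for $j<i$, and $f_j=\gamma_j\chi_j$ for $j\geq i$. Let $H'$ be the union of the sets $H_{j,v}$ with $j<i$. Assume inductively that $(\sum_jf_j)(H')$ does not meet $Z+\delta B^{**}$. Both sets are compact. So there is $\eta\in(0,\eps/2)$ such that this property survives any change of $f_i$ by less than $\eta$ in the metric $\rho$.

The set of differences
\[Z'=\Big\{z-\sum_{j\neq i}f_j(u) \;\Big|\; z\in Z,\ u\in K\Big\}\]
is a weakly compact subset of $X$. Let $v$ be a vertex of $T_i$. By Lemma~\ref{L:far} and local path connectedness, there is a path in $L'$ of $\rho$-diameter less than $\eta$ from $\gamma_i(v)$ to a point $y_v\notin Z'+\delta B^{**}$. Attach a new edge $[0,1]$ to $T_i$ by identifying $0$ with $v$, and extend $\gamma_i$ over it by this path. Doing so for all $v$ defines $T_i'$ and $\gamma_i'$.

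Choose a continuous $\theta_v:K\to[0,1]$ which equals $1$ on $H_{i,v}$ and has its closed support in $O_{i,v}$. For $u\in O_{i,v}$, let $\varphi_i'(u)$ be the point $\theta_v(u)$ of the new edge at $v$. Elsewhere, let $\varphi_i'=\chi_i$. Then $\varphi_i'$ is continuous, and $\gamma_i'\varphi_i'$ differs from $f_i$ by less than $\eta$. At a point $u\in H_{i,v}$ the new sum equals $y_v+\sum_{j\neq i}f_j(u)$, which is not in $Z+\delta B^{**}$ by the choice of $y_v$. So the inductive assumption passes to $i+1$.

After the last turn we have (iv). Properties (i)--(iii) hold by construction.
\end{proof}

\begin{propo}\label{P:gap-map}
For every $G_\delta$ set $N\subseteq K$ there is a continuous map $f:K\to(n+1)B^{**}$ such that $f(u)\in X$ for $u\notin N$, and $\dist(f(u),X)\geq\delta$ for $u\in N$.
\end{propo}

\begin{proof}
Write $N$ as the intersection of decreasing open sets $U_j$. Each $U_j$ is the union of a sequence of compact sets which have open neighbourhoods in $U_j$ forming a point finite family. Enumerate these compact sets and their neighbourhoods, for all $j$ together, as $H_k\subseteq O_k$, $k\geq 1$. Then a point of $N$ lies in $H_k$ for infinitely many $k$, while a point of $K\setminus N$ lies in $O_k$ for only finitely many $k$. Let $Z_1\subseteq Z_2\subseteq\cdots$ be finite sets whose union is norm dense in $X$.

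Start with a configuration whose trees are single points. For $k=1,2,\dots$, apply Lemma~\ref{L:step} with $H_k$, $O_k$, $Z_k$ and some $\eps_k>0$, to obtain a configuration $(T^k_i,\varphi^k_i,\gamma^k_i)_i$ with sum $f^k$. The compact sets $f^k(H_k)$ and $Z_k+\delta B^{**}$ are disjoint. Hence, if each $\eps_k$ is chosen small enough in terms of the earlier steps, the maps $f^k$ converge uniformly in $\rho$ to a continuous map $f:K\to(n+1)B^{**}$ such that
\[f(H_k)\cap(Z_k+\delta B^{**})=\emptyset \quad\text{for all } k\geq 1.\]
For $u\in N$ this gives $\dist(f(u),Z_k)>\delta$ for infinitely many $k$, so $\dist(f(u),X)\geq\delta$.

Let $u\notin N$, and choose $m$ such that $u\notin O_k$ for all $k>m$. By parts (i) and (iii) of Lemma~\ref{L:step} and induction, $\varphi^k_i(u)\in T^m_i$ for all $k\geq m$. Therefore, for $k \geq m$, the points $f^k(u)$ lie in $\gamma^m_0(T^m_0)+\dots+\gamma^m_n(T^m_n)$. This is a weakly compact subset of $X$, so it contains $f(u)$.
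\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Let $M\in\M_2$ be non-empty and finite dimensional. We may assume that $M$ is a bounded subset of some $\R^n$. Its closure $K$ satisfies $\dim K\leq n$, and $K\setminus M$ is a union of $G_\delta$ sets $N_r$, $r\geq 0$. Let $f_r$ be the map given by Proposition~\ref{P:gap-map} for $N_r$. Choose $t\in(0,1)$ with $(n+1)t/(1-t)<\delta$, and put $f=\sum_{r\geq 0}t^rf_r$. This map is bounded and continuous, and $f(M)\subseteq X$. If $u\in K\setminus M$, and $r$ is the least index with $u\in N_r$, then
\[\dist(f(u),X)\geq t^r\Big(\delta-\frac{(n+1)t}{1-t}\Big)>0.\]
Thus $f^{-1}(X)=M$.

It remains to make $f$ injective. Since $L$ is not compact, $X$ is infinite dimensional. Identify $\R^n$ with a subspace of $X$, let $P:X\to\R^n$ be a bounded projection, and put
\[\hat f(u)=f(u)-P^{**}f(u)+u.\]
Then $\hat f$ is bounded and continuous, $\hat f^{-1}(X)=M$, and $P^{**}\hat f(u)=u$. Hence $M$ is homeomorphic to the bounded weakly closed set $\hat f(K)\cap X$.
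\end{proof}

\section{Cohomological dimension and totally disconnected sets}\label{S:dimension}
Here we produce one Polish pair for each prime. These pairs will define the spaces $X_S$ in Section~\ref{S:separation}. We first recall the facts from dimension theory that are needed; see \cite{Ku68,Dy04}. All spaces in this section, other than CW complexes, are separable and metrisable.

A CW complex $A$ is an \textbf{absolute extensor} for $Y$ if every continuous map from a closed subset of $Y$ to $A$ extends over $Y$. For an abelian group $G$, one writes $\dim_GY\leq n$ if the \v{C}ech cohomology groups $\cH^m(Y,F;G)$ vanish for all $m>n$ and all closed $F\subseteq Y$. Equivalently, the Eilenberg--Mac Lane complex $K(G,n)$ is an absolute extensor for $Y$. Let $C$ denote the Cantor set. We use the following properties:
\begin{itemize}
\item[($D_1$)] if $Y'\subseteq Y$, then $\dim_GY'\leq\dim_GY\leq\dim Y$;
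\item[($D_2$)] $\dim_G(Y\times C)\leq\dim_GY$;
\item[($D_3$)] $\dim_{\Z/q}Y\leq\dim_{\Z[1/p]}Y$ for distinct primes $p$ and $q$;
\item[($D_4$)] if $F\subseteq Y$ is closed, $Y'\subseteq Y$ is arbitrary, and a class in $\cH^m(Y,F;G)$ vanishes on $(Y',Y'\cap F)$, then it vanishes on $(U,U\cap F)$ for some open $U\supseteq Y'$.
\end{itemize}
Property $D_1$ is standard. For $D_2$, note that $Y\times C$ is the limit of an inverse sequence of finite disjoint unions of copies of $Y$. A complex which is an absolute extensor for all terms of an inverse sequence of metrisable spaces is one for the limit \cite{RS99}. Property $D_3$ follows from the long exact sequence associated with $0\to\Z[1/p]\to\Z[1/p]\to\Z/q\to 0$. Property $D_4$ is the tautness of subspaces of metrisable spaces \cite[II.4.11.1]{Go58}, applied to the constant sheaf on $Y\setminus F$ extended by zero.

We also need the decomposition theorem of Dranishnikov \cite{Dr96}, in the form stated in \cite[Theorem 2.5]{Dy04}. Let $A_1$ and $A_2$ be countable CW complexes whose join $A_1*A_2$ is an absolute extensor for a compact metric space $K$. Then there is a $G_\delta$ set $Y\subseteq K$ such that $A_1$ is an absolute extensor for $Y$, and $A_2$ is an absolute extensor for $K\setminus Y$.

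\begin{lem}\label{L:split}
For every compact metric space $K$ and every prime $p$, there is a $G_\delta$ set $Y\subseteq K$ such that $\dim_{\Z/p}(K\setminus Y)\leq 1$, and $\dim_{\Z/q}Y\leq 1$ for all primes $q\neq p$.
\end{lem}

\begin{proof}
Let $A_1=K(\Z[1/p],1)$ be the telescope of the degree $p$ map of the circle, and let $A_2=K(\Z/p,1)$ be the infinite lens space. Their join is homotopy equivalent to the suspension of $A_1\wedge A_2$, and is simply connected. The only non-zero reduced homology group of $A_1$ is $\Z[1/p]$, and the reduced homology of $A_2$ is annihilated by $p$. By the K\"unneth formula the join is acyclic, and hence contractible. So it is an absolute extensor for $K$. Now apply the decomposition theorem and $D_3$.
\end{proof}

Let $Q=[0,1]^{\mathbb{N}}$, let $\Lambda=C\times Q$, and let $\pi:\Lambda\to C$ be the projection. The next lemma is the classical device for producing totally disconnected Polish spaces of large dimension, as used by Rubin--Schori--Walsh \cite{RSW79} and Pol \cite{Po81}. We include the short proof.

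\begin{lem}\label{L:section}
There is a $G_\delta$ set $R\subset\Lambda$ such that $\pi$ is injective on $R$, and every open set containing $R$ contains a whole fibre $\{c\}\times Q$.
\end{lem}

\begin{proof}
The compact subsets of $\Lambda$ which project onto $C$ form a non-empty compact space $\mathcal{E}$ in the Hausdorff metric. Let $c\mapsto E_c$ be a continuous surjection of $C$ onto $\mathcal{E}$. The set
\[\Delta=\{(c,y)\in\Lambda \mid (c,y)\in E_c\}\]
is compact and meets every fibre. Let $R$ consist of the lexicographically least point of $\Delta$ in each fibre. Then $\Delta\setminus R$ is the union, over $n,j\geq 1$, of the compact sets
\[\{(c,y)\in\Delta \mid \text{there is } (c,y')\in\Delta \text{ with } y'_i=y_i \text{ for } i<n, \text{ and } y'_n\leq y_n-1/j\}.\]
So $R$ is a $G_\delta$ set. By construction, $R$ meets every member of $\mathcal{E}$. If an open set contains no fibre, its complement belongs to $\mathcal{E}$, and thus meets $R$.
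\end{proof}

We call a space \textbf{$p$-small} if it is a countable union of arbitrary subspaces, each with finite $\dim_{\Z/p}$.

\begin{lem}\label{L:large}
For every prime $p$, the set $R$ is not $p$-small.
\end{lem}

\begin{proof}
Cohomology is taken with coefficients in $\Z/p$. Suppose that $R=\bigcup_{j\geq 1}R_j$, with $\dim_{\Z/p}R_j<m_j$ for positive integers $m_j$. Divide the coordinates of $Q$ into consecutive blocks of lengths $m_1,m_2,\dots$, and let $r_j:\Lambda\to[0,1]^{m_j}$ be the projection to the $j$-th block. Let $F_j$ be the preimage under $r_j$ of the boundary of the cube, and let $\alpha_j\in\cH^{m_j}(\Lambda,F_j)$ be the pull-back of the fundamental class of the cube relative to its boundary.

The class $\alpha_j$ vanishes on $(R_j,R_j\cap F_j)$. By $D_4$, it vanishes on $(U_j,U_j\cap F_j)$ for some open $U_j\supseteq R_j$. By Lemma~\ref{L:section}, the sets $U_j$ cover a fibre $Q'=\{c\}\times Q$. So $Q'=H_1\cup\dots\cup H_n$ for some $n$ and some compact sets $H_j\subseteq U_j$. Let $F_j'=F_j\cap Q'$, and let $\alpha_j'$ be the restriction of $\alpha_j$ to $(Q',F_j')$.

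By excision, $\alpha_j'$ vanishes on $(F_j'\cup H_j,F_j')$, so it is the image of a class in $\cH^{m_j}(Q',F_j'\cup H_j)$. Let $m=m_1+\dots+m_n$. It follows that the cup product
\[\alpha_1'\smile\dots\smile\alpha_n'\in\cH^m(Q',F_1'\cup\dots\cup F_n')\]
is the image of a class in $\cH^m(Q',Q')=0$. On the other hand, this product is the pull-back of the fundamental class under the projection of $(Q',F_1'\cup\dots\cup F_n')$ to $([0,1]^m,\partial[0,1]^m)$. That projection is a homotopy equivalence of pairs, so the product is not zero. This is a contradiction.
\end{proof}

\begin{propo}\label{P:bases}
For every prime $p$ there is a $G_\delta$ subset $N_p$ of $\Lambda$ such that
\begin{itemize}
\item[(i)] $\pi$ is injective on $N_p$;
\item[(ii)] $\dim_{\Z/q}N_p\leq 1$ for all primes $q\neq p$;
\item[(iii)] $N_p$ is not $p$-small.
\end{itemize}
\end{propo}

\begin{proof}
Let $Y\subseteq\Lambda$ be given by Lemma~\ref{L:split}, and put $N_p=R\cap Y$. Then (i) is clear, and (ii) follows from $D_1$. Also $\dim_{\Z/p}(R\setminus Y)\leq 1$. If $N_p$ were $p$-small, $R$ would be $p$-small too, contrary to Lemma~\ref{L:large}.
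\end{proof}

\section{Separation of weak unit balls}\label{S:separation}
We now combine the previous sections to prove Theorem~\ref{T:main}. Fix the sets $N_p$ of Proposition~\ref{P:bases}, and consider the $\sigma$-compact spaces
\[Y_p=\Lambda\setminus N_p.\]
Since $N_p$ has at most one point in each fibre of $\pi$, $Y_p$ is dense in $\Lambda$.

\begin{propo}\label{P:obstruction}
Let $p$ be a prime, and let $\cP=(K_i',N_i')_i$ be a family of Polish pairs with $\dim_{\Z/p}N_i'<\infty$ for all $i$. Then $Y_p\notin\W(X(\cP))$.
\end{propo}

\begin{proof}
Let $X=X(\cP)$, and suppose that $e:Y_p\to B_X$ is a closed embedding. We show that $N_p$ is then $p$-small, which contradicts Proposition~\ref{P:bases}.

\medskip
{\em Step 1. Decomposition of $N_p$.}
\smallskip

Since $B_{X^{**}}$ is compact and metrisable, $e$ extends to a continuous map $e:G\to B_{X^{**}}$ on a $G_\delta$ set $G$ with $Y_p\subseteq G\subseteq\Lambda$. The set $\Lambda\setminus G$ is a countable union of compact subsets of $N_p$. The map $\pi$ embeds each of them in $C$, so $\Lambda\setminus G$ is $p$-small.

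Let $v\in G\cap N_p$, and choose $v_j\in Y_p$ with $v_j\to v$. If $e(v)$ were in $X$, it would lie in the closed set $e(Y_p)$, and $v_j$ would converge in $Y_p$. This is impossible, so $e(v)\notin X$. By Proposition~\ref{P:tests}(ii), $G\cap N_p$ is the union of the countably many sets
\[G_\tau=e^{-1}(A_\tau).\]

\medskip
{\em Step 2. For $\tau=(i,F,a,m)$, the space $G_\tau$ embeds in $N_i'\times C$.}
\smallskip

Let $g=g_\tau\circ e:G_\tau\to N_i'$. The map $(g,\pi):G_\tau\to N_i'\times C$ is continuous by Proposition~\ref{P:tests}(iii), and it is injective because $G_\tau\subseteq N_p$. To see that its inverse is continuous, let $v_j$ and $v$ be points of $G_\tau$ with $g(v_j)\to g(v)$ and $\pi(v_j)\to\pi(v)$. Let $w\in\Lambda$ be the limit of a subsequence of $(v_j)$.

Assume that $w\in Y_p$. Along the subsequence, the points $(e(v_j),g(v_j))$ of the compact set $\Gamma_\tau$ converge to $(e(w),g(v))$. As $g(v)\in N_i'$, we get $e(w)\in A_\tau$. But $e(w)\in X$, which contradicts Proposition~\ref{P:tests}(ii). Hence $w\in N_p$. Since $\pi(w)=\pi(v)$ and $\pi$ is injective on $N_p$, we have $w=v$. By the compactness of $\Lambda$, $v_j\to v$. This proves Step 2.

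\medskip
By $D_1$ and $D_2$, every $G_\tau$ has finite $\dim_{\Z/p}$. Together with Step 1, this shows that $N_p$ is $p$-small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $Y_0$ be the space in \eqref{E:grid}. Its complement $N_0$ in $[0,1]^2$ is a zero dimensional $G_\delta$ set. For a set $S$ of primes, let $\cP_S$ consist of the pair $([0,1]^2,N_0)$ and the pairs $(\Lambda,N_p)$ with $p\in S$. Put $X_S=X(\cP_S)$, where the Banach space attached to each pair is fixed independently of $S$.

The dual of $X_S$ is separable, and $X_S$ has the CPCP by Proposition~\ref{P:CPCP}. By Lemma~\ref{L:contains}, applied to the individual summands, $\W(X_S)$ contains $Y_0$, and it contains $Y_p$ for all $p\in S$. The space $Y_0$ is locally path connected, and is a countable union of nowhere dense segments. By Theorem~\ref{T:finite}, $\W(X_S)$ contains all finite dimensional spaces in $\M_2$.

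If $S\subseteq S'$, then $X_S$ is a closed subspace of $X_{S'}$, so $\W(X_S)\subseteq\W(X_{S'})$. Otherwise, choose $p\in S\setminus S'$. We have $\dim_{\Z/p}N_0=0$, and $\dim_{\Z/p}N_q\leq 1$ for all $q\in S'$. By Proposition~\ref{P:obstruction}, $Y_p$ belongs to $\W(X_S)$ but not to $\W(X_{S'})$.
\end{proof}

We end with two consequences. The first shows that the property $\W(X)\neq\M_2$ is not preserved by direct sums.

\begin{cor}
There are Banach spaces $X$ and $X'$ with separable duals such that $\W(X)\neq\M_2$ and $\W(X')\neq\M_2$, but $\W(X\oplus X')=\M_2$.
\end{cor}

\begin{proof}
Let $(K,N_i')_i$ be the family used in the proof of Theorem~\ref{T:universal}. Let $Y\subseteq K$ be given by Lemma~\ref{L:split} for $p=2$, and write $K\setminus Y$ as a union of compact sets $H_j$, $j\geq 1$. Let $X$ and $X'$ be the spaces attached to the families $(K,N_i'\cap Y)_i$ and $(K,N_i'\cap H_j)_{i,j}$. By Proposition~\ref{P:obstruction}, $Y_3\notin\W(X)$ and $Y_2\notin\W(X')$. By Lemma~\ref{L:contains}, applied to the union of the two families, $\W(X\oplus X')$ contains the weak unit ball of $c_0$.
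\end{proof}

In the second consequence, $\ell_2$ carries its norm topology.

\begin{cor}
There are injective compact operators $\Theta_S:X_S\to\ell_2$ whose ranges are pairwise non-homeomorphic. Each range is an $F_{\sigma\delta}$ subset of $\ell_2$ which is not a $G_{\delta\sigma}$ subset.
\end{cor}

\begin{proof}
Write $X=X_S$, choose a norm dense sequence $(x_j^*)_{j\geq 1}$ in $B_{X^*}$, and put $\Theta x=\Theta_Sx=(2^{-j}x_j^*(x))_j$. The operator $\Theta^{**}$ is injective, and maps each $nB_{X^{**}}$ homeomorphically onto a compact subset of $\ell_2$. Hence $\Theta$ maps each weak ball $nB_X$ homeomorphically onto a closed subset of $\Theta X$. The range $\Theta X$ is obtained from the $\sigma$-compact set $\Theta^{**}X^{**}$ by removing the $G_{\delta\sigma}$ sets $\Theta^{**}(nB_{X^{**}}\setminus X)$, so it is $F_{\sigma\delta}$. It is not $G_{\delta\sigma}$, because by Theorem~\ref{T:main} it contains a closed copy of every $F_{\sigma\delta}$ subset of $C$.

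Let $f:\Theta_SX_S\to\Theta_{S'}X_{S'}$ be a homeomorphism. The sets
\[\{x\in X_S \mid f(\Theta_Sx)\in\Theta_{S'}(nB_{X_{S'}})\},\qquad n\geq 1,\]
are norm closed and cover $X_S$. By Baire's theorem, one of them contains a closed ball of positive radius. On that ball, $\Theta_{S'}^{-1}\circ f\circ\Theta_S$ is a closed embedding into $nB_{X_{S'}}$ for the weak topologies. Thus $\W(X_S)\subseteq\W(X_{S'})$, and $S\subseteq S'$. By symmetry, $S=S'$.
\end{proof}

The proof of Proposition~\ref{P:obstruction} compares Polish spaces through embeddings of countably many pieces. Kihara and Pauly \cite{KP22} studied this relation by methods of computability theory, and found continuum many types among compact metric spaces. Their results are not used above. They may lead to further information on the order structure of $\mathfrak{W}$, of which we do not have a complete description.

\begin{thebibliography}{99}

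\bibitem{Ba00} T. Banakh, \emph{The topological classification of weak unit balls of Banach spaces}, Dissertationes Math. \textbf{387} (2000), 7--35.

\bibitem{Ba19} T. Banakh, \emph{On topological classification of normed spaces endowed with the weak topology or the topology of compact convergence}, arXiv:1908.09115.

\bibitem{BC05} T. Banakh and R. Cauty, \emph{On universality of finite powers of locally path-connected meager spaces}, Colloq. Math. \textbf{102} (2005), 87--95.

\bibitem{BCZ07} T. Banakh, R. Cauty and M. Zarichnyi, \emph{Open problems in infinite-dimensional topology}, in: Open Problems in Topology II (E. Pearl, ed.), Elsevier, 2007.

\bibitem{BDP00} T. Banakh, T. Dobrowolski and A. Plichko, \emph{Applications of some results of infinite-dimensional topology to the topological classification of operator images}, Dissertationes Math. \textbf{387} (2000), 1--81.

\bibitem{DFJP74} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

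\bibitem{Dr96} A. N. Dranishnikov, \emph{On the mapping intersection problem}, Pacific J. Math. \textbf{173} (1996), 403--412.

\bibitem{Dy04} J. Dydak, \emph{Extension theory of infinite symmetric products}, Fund. Math. \textbf{182} (2004); arXiv:math/0404332.

\bibitem{EW84} G. A. Edgar and R. F. Wheeler, \emph{Topological properties of Banach spaces}, Pacific J. Math. \textbf{115} (1984), 317--350.

\bibitem{GM85} N. Ghoussoub and B. Maurey, \emph{$G_\delta$-embeddings in Hilbert space}, J. Funct. Anal. \textbf{61} (1985), 72--97.

\bibitem{GMS87} N. Ghoussoub, B. Maurey and W. Schachermayer, \emph{A counterexample to a problem on points of continuity in Banach spaces}, Proc. Amer. Math. Soc. \textbf{99} (1987), 278--282.

\bibitem{GMS90} N. Ghoussoub, B. Maurey and W. Schachermayer, \emph{Geometrical implications of certain infinite-dimensional decompositions}, Trans. Amer. Math. Soc. \textbf{317} (1990), 541--584.

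\bibitem{Go58} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

\bibitem{Ja74} R. C. James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80} (1974), 738--743.

\bibitem{KP22} T. Kihara and A. Pauly, \emph{Point degree spectra of represented spaces}, Forum Math. Sigma \textbf{10} (2022), e31.

\bibitem{Ku68} V. I. Kuz'minov, \emph{Homological dimension theory}, Russian Math. Surveys \textbf{23} (1968), no. 5, 1--45.

\bibitem{LS75} J. Lindenstrauss and C. Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. \textbf{54} (1975), 81--105.

\bibitem{Po81} R. Pol, \emph{A weakly infinite-dimensional compactum which is not countable-dimensional}, Proc. Amer. Math. Soc. \textbf{82} (1981), 634--636.

\bibitem{RS99} L. R. Rubin and P. J. Schapiro, \emph{Limit theorem for inverse sequences of metric spaces in extension theory}, Pacific J. Math. \textbf{187} (1999), 177--186.

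\bibitem{RSW79} L. R. Rubin, R. M. Schori and J. J. Walsh, \emph{New dimension-theory techniques for constructing infinite-dimensional examples}, General Topology Appl. \textbf{10} (1979), 93--102.

\end{thebibliography}
\end{document}
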